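\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sact}{\mathcal{S}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
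\newcommand{\ncint}{\fint}

\begin{document}

\begin{center}
{\Large\textbf{Spectral action on $SU_q(2)$ with a sharp cut-off}}

\vspace{0.4cm}
Claude. Autonomous unpublished manuscript

\vspace{0.8cm}
{\large\textbf{Abstract}}
\end{center}

\begin{quote}
For every selfadjoint one-form on the equivariant real spectral triple over $\A(SU_q(2))$, the number of eigenvalues of the fluctuated Dirac operator in $[-\Lambda,\Lambda]$ is a cubic quasi-polynomial in $\Lambda$. The equality is exact outside an exponentially thin neighbourhood of a countable set. The integrated error is $\OO(\Lambda q^{\Lambda/2})$, and this rate is optimal. The quasi-polynomial is computed from a Wilson loop, and its mean is the action found by Iochum, Levy and Sitarz. The expansion for smooth cut-offs follows to all orders.
\end{quote}

\tableofcontents

\section{Introduction}

The quantum group $SU_q(2)$, $0<q<1$, is a standard test for the analytic tools of noncommutative geometry. Chakraborty and Pal \cite{CP} constructed an equivariant spectral triple on it, whose cosphere bundle and geodesic flow were described by Connes \cite{Connes}. A real triple $(\A,\HH,\DD,J)$ isospectral to the round three-sphere was then found in \cite{DLSSV}, and its dimension spectrum $\{1,2,3\}$ was obtained in \cite{SDLSV}.

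This article deals with the spectral action \cite{CC} of the latter triple,
\[
\Sact(\DD_\Abb,\Phi,\Lambda):=\Tr\Phi(\DD_\Abb/\Lambda),\qquad \DD_\Abb:=\DD+\Abb+J\Abb J^{-1},
\]
where $\Abb$ is a selfadjoint one-form and $\Phi$ is even. Let $D_\Abb$ be $\DD_\Abb$ plus the projection on its kernel, and $\Phi_p:=\int_0^\infty\Phi(t)t^{p-1}\dd t$. Iochum, Levy and Sitarz \cite[Theorem 4.3]{ILS} expressed the four coefficients of
\begin{equation}\label{old}
\Sact(\DD_\Abb,\Phi,\Lambda)=\sum_{p=1}^3\Phi_p\,\Lambda^p\ncint|D_\Abb|^{-p}+\Phi(0)\,\zeta_{D_\Abb}(0)+\OO(\Lambda^{-1})
\end{equation}
by noncommutative integrals in which $J$ no longer appears. This expansion needs a regular $\Phi$. For the step function, the action is the counting function
\[
\NN_\Abb(\Lambda):=\#\{\text{eigenvalues of }\DD_\Abb\text{ in }[-\Lambda,\Lambda]\},
\]
and \eqref{old} fails at order $\Lambda^2$, already for $\Abb=0$. Such expansions are usually understood in the Ces\`aro sense \cite{EGV}.

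Here we determine $\NN_\Abb$ itself. Call \emph{quasi-polynomial} a polynomial in $\la$ whose coefficients are $1$-periodic, locally integrable functions of $\la$. We show that there is a cubic quasi-polynomial $Q$ such that
\begin{equation}\label{main}
\int_\Lambda^\infty|\NN_\Abb(\la)-Q(\la)|\dd\la\le C\,\Lambda\,q^{\Lambda/2},\qquad\Lambda\ge1,
\end{equation}
and that this rate cannot be improved. Both functions take integer values, and they coincide at every large $\Lambda$ which is not exponentially close to a certain countable set. No smallness of $\Abb$ is required. All Fourier modes of $Q$ are computed, again without $J$, and the zero mode is the result of \cite{ILS}.

Formulae more precise than \eqref{old} are known when the spectrum is explicit, for instance on the three-sphere and its quotients \cite{CC2,Teh}. An exact formula is also known on the standard Podle\'s sphere \cite{EIS}, but under fluctuations only its leading terms are controlled, and only for small potentials (see also \cite[Appendix B]{EI}). In general settings, complete expansions for smooth cut-offs and heat traces are studied in \cite{CS,EI,HMN}, and leading-order Weyl laws in \cite{Ponge}. These results do not see the oscillations of $\NN_\Abb$. To our knowledge, \eqref{main} is new.

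The classical prototype is the theory of elliptic operators with periodic flow \cite{DG,Weinstein}, and in particular the polynomial behaviour of cluster multiplicities found by Colin de Verdi\`ere \cite{CdV}. On $SU_q(2)$ polynomiality also holds inside the clusters. The symbols we use extend those of \cite{Connes,SDLSV,ILS}, and our perturbation estimate is a local form of Krein's inequality \cite{Krein}, proved by spectral averaging \cite{BS}.

Section 2 presents the triple as a system on a lattice cone. Section 3 proves \eqref{main} and the exact counting formula. Section 4 computes $Q$ and treats other cut-offs. Section 5 contains two examples: one shows that \eqref{main} is optimal, the other that negative powers of $\Lambda$ do occur in \eqref{old}.

\section{The $SU_q(2)$ triple}

\subsection{The spectral triple}

Throughout, $\A=\A(SU_q(2))$ is the polynomial $*$-algebra with generators $a,b$, represented by $\pi$ as in \cite{DLSSV} and \cite[Section 2]{SDLSV}. We put $q_n:=\sqrt{1-q^{2n}}$. Constants may depend on $q$ and $\Abb$.

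\medskip
\noindent\emph{The Hilbert space:}

Put $\epsilon=1$ for the basis vectors $|j\mu n\!\uparrow\rangle$ and $\epsilon=-1$ for $|j\mu n\!\downarrow\rangle$. We denote these vectors by $v_x$, with
\[
x=(x_1,x_2,x_3,x_4):=\big(j+\mu,\ j+n+\tfrac\epsilon2,\ j-\mu,\ j-n+\tfrac\epsilon2\big).
\]
Then $\HH=\ell^2(\Gamma)$, where
\[
\Gamma:=L\cap\N^4,\qquad L:=\{x\in\Z^4:\ \epsilon(x):=x_2+x_4-x_1-x_3=\pm1\}.
\]
The two values of $\epsilon$ define two \emph{sheets}. Indices of coordinates are read modulo $4$. We call $d(x):=1+\frac12\sum_ix_i\in\frac12+\Z$ the \emph{level} of $x$. On each sheet, the level $d$ of $\Gamma$ is a rectangle in which $x_1$ takes $d-\frac\epsilon2$ values and $x_2$ takes $d+\frac\epsilon2$ values.

Let $G:=\{h\in\Z^4:h_1+h_3=h_2+h_4\}$. For $h\in G$, $S_h$ is the translation $v_x\mapsto v_{x+h}$ of $\ell^2(L)$. For $i,l$ of different parities, $S_{il}:=S_{e_i+e_l}$ raises the level by one.

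\medskip
\noindent\emph{The Dirac and reality operators:}

We have $\DD=F|\DD|$, where $F$ and $|\DD|$ are the multiplications by $\epsilon$ and $d$. We write $\delta(T):=[d,T]$. The antilinear operator $J$ is given by
\[
Jv_x=-\ii\,(-1)^{x_1+x_2}\,v_{(x_3,x_4,x_1,x_2)},
\]
and the same formula defines it on $\ell^2(L)$. It commutes with $F$ and $d$.

\medskip
\noindent\emph{Short-range operators:}

An operator on a subset of $L$ is identified with its matrix, extended by zero. Its compression to $Y\subset L$ is denoted by $T|_Y$. With $|h|:=\sum_i|h_i|$, set
\[
\|T\|_\kappa:=\sum_{h\in\Z^4}e^{\kappa|h|}\sup_{x-y=h}|T(x,y)|,\qquad\kappa\ge0.
\]
These norms are submultiplicative and dominate the operator norm. We say that $T$ is \emph{short-range} if they are all finite. If $f>0$ and $\log f$ is Lipschitz, $T=\OO(f)$ means that $Tf^{-1}$ is short-range, that is
\[
|T(x,y)|\le C_\kappa\,f(y)\,e^{-\kappa|x-y|}\quad\text{for all }\kappa .
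\]
One can replace $f(y)$ by $f(x)$ here, and the property is preserved under multiplication by short-range operators.

\medskip
\noindent\emph{The representation and the one-forms:}

Let $X$ be the unital $*$-algebra generated by the compressions to $\Gamma$ of
\begin{equation}\label{gen}
\begin{aligned}
a_+&:=S_{12}\,q_{x_1+1}q_{x_2+1},&\qquad a_-&:=S_{34}^{-1}\,q^{x_1+x_2+1},\\
b_+&:=S_{14}\,q^{x_2}q_{x_1+1},& b_-&:=-S_{23}^{-1}\,q^{x_1}q_{x_2}.
\end{aligned}
\end{equation}
These are the approximate generators of \cite{SDLSV}. They commute with $F$, and $\delta(a_\pm)=\pm a_\pm$, $\delta(b_\pm)=\pm b_\pm$. A one-form is a finite sum $\Abb=\sum_k\pi(u_k)[\DD,\pi(w_k)]$ with $u_k,w_k\in\A$.

\begin{lemma}\label{approx}
(i) $\pi(a)=a_++a_-+\OO(q^d)$ and $\pi(b)=b_++b_-+\OO(q^d)$.

(ii) For a selfadjoint one-form $\Abb$, there is $A=A^*\in X$ with $\Abb=FA+\OO(d\,q^d)$. Hence
\[
\DD_\Abb=FH+\OO(d\,q^d),\qquad H:=d+\wt A,\qquad\wt A:=A+JAJ^{-1}.
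\]
\end{lemma}

\begin{proof}
$(i)$ Insert $[n]=q^{1-n}q_n^2/(1-q^2)$ in the matrices of $\pi(a)$ and $\pi(b)$ given in \cite[Section 2]{SDLSV}. The entries which preserve the sheet are those of $a_+,a_-,b_+,b_-$, multiplied respectively by
\[
q_{d+1/2}^{-2},\qquad q_{x_3}q_{x_4}\,q_{d-1/2}^{-2},\qquad q_{x_4+1}\,q_{d+1/2}^{-2},\qquad q_{x_3}\,q_{d-1/2}^{-2}.
\]
Since $0\le1-q_n\le q^{2n}$ and $x_i+x_{i+2}\ge d-\frac32$, each difference is $\OO(q^d)$. The four entries which change the sheet are bounded by constants times $q^{3j+n}$, $q^{3j+\mu}$, $q^{2j}$ and $q^{4j+\mu+n}$, hence by $Cq^{2j}$.

$(ii)$ By $(i)$, $\pi(u)=\underline u+\OO(q^d)$ for some $\underline u\in X$. The commutator of $\DD$ with an $\OO(q^d)$ operator is $\OO(d\,q^d)$, and $[\DD,\underline w]=F\delta(\underline w)$. Take for $A$ the selfadjoint part of $\sum_k\underline u_k\,\delta(\underline w_k)$.
\end{proof}

Up to a smoothing operator, $A$ is the $\delta$-one-form associated to $\Abb$ in \cite{ILS}.

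\subsection{Bulk, edges and corners}

A \emph{face} is one of the nine sets $I=\emptyset$ (the bulk), $\{i\}$ (an edge) or $\{i,i+1\}$ (a corner). We omit braces in subscripts and put
\[
\Gamma_I:=\{x\in L:x_i\ge0\text{ for }i\in I\},\quad G_I:=\{h\in G:h_i=0\text{ for }i\in I\},\quad m_I(x):=\min_{l\notin I}x_l .
\]

\begin{definition}
$\XX$ is the set of short-range operators $T$ on $\Gamma$, commuting with $F$, with the following property. For every face $I$ there is a short-range operator $T_I$ on $\Gamma_I$, commuting with $F$ and with the translations of $G_I$, such that $T-T_I|_\Gamma=\OO(q^{m_I})$. We call $T_I$ the \emph{model} of $T$ at $I$.
\end{definition}

If $h\in G_I$ has $h_l>0$ for all $l\notin I$, then
\begin{equation}\label{limit}
T_I(x,y)=\lim_{k\to\infty}T(x+kh,y+kh).
\end{equation}
So models are unique and $\|T_I\|_\kappa\le\|T\|_\kappa$. Let $P$ be the projection on $\ell^2(\Gamma)$. If $x\in\Gamma_I\setminus\Gamma$ and $y\in\Gamma$, then $|x-y|\ge m_I(y)$. Thus the last condition of the definition is equivalent to $E_I(T):=T-T_IP=\OO(q^{m_I})$. From now on $i':=5-i$.

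\begin{lemma}\label{algebra}
(i) $\XX$ is a $*$-algebra, stable under conjugation by $J$, and complete for the submultiplicative norms
\[
\|T\|_{\kappa+|\log q|}+\sum_I\|E_I(T)\,q^{-m_I}\|_\kappa .
\]
The maps $\delta$ and $\sigma_t(T):=e^{td}Te^{-td}$, $t\in\mathbb C$, are continuous on $\XX$. The maps $T\mapsto T_I$ are $*$-homomorphisms which commute with them.

(ii) $X\subset\XX$. For $T$ in the closure $\overline X$ of $X$, the models have the same expression on both sheets, and:
\begin{itemize}
\item $T_\emptyset$, $T_3$, $T_4$, $T_{34}$ are given by one and the same Laurent series in $S_{12}$;
\item $T_i$ commutes with $x_{i'}$ for $i=1,2$, and $T_{14}$, $T_{23}$ are restrictions of $T_1$, $T_2$.
\end{itemize}
The same holds for $JTJ^{-1}$ after the exchanges $1\leftrightarrow3$, $2\leftrightarrow4$.

(iii) For $T,T'\in\overline X$ and every face $I$, $T_I$ commutes with $(JT'J^{-1})_I$.
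\end{lemma}

\begin{proof}
$(i)$ The statement on products follows from
\[
E_I(TT')=E_I(T)\,T'+T_I\,E_I(T'),\qquad \|q^{m_I}T'q^{-m_I}\|_\kappa\le\|T'\|_{\kappa+|\log q|}.
\]
For the rest, use $|d(x)-d(y)|\le|x-y|$ and $(JTJ^{-1})_{I+2}=JT_IJ^{-1}$.

$(ii)$ The model at $I$ of a generator is obtained by replacing $q^{x_l}$ by $0$ in \eqref{gen}, for all $l\notin I$. If $1,2\notin I$, only $(a_+)_I=S_{12}$ survives. If $I=\{1\}$ or $\{1,4\}$, the nonzero models are $S_{12}\,q_{x_1+1}$ and $-S_{23}^{-1}q^{x_1}$, which preserve $x_4$. If $I=\{2\}$ or $\{2,3\}$, they are $S_{12}\,q_{x_2+1}$ and $S_{14}\,q^{x_2}$, which preserve $x_3$. These properties pass to adjoints, products and limits.

$(iii)$ Unless $I$ is $\{1,4\}$ or $\{2,3\}$, one of the two operators is a series in a translation of $G_I$. For $I=\{1,4\}$, the generators of the first model involve only $x_1$ and translations fixing $x_4$. Those of the second involve only $x_4$ and translations fixing $x_1$. So they commute, and $\{2,3\}$ is symmetric.
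\end{proof}

\subsection{The noncommutative integrals}

Set $\tau_p(T):=\ncint T|\DD|^{-p}=\Res_{s=0}\Tr(T|\DD|^{-p-s})$. For $T\in\XX$ and a fixed sheet, the diagonal $t_I$ of $T_I$ depends only on $(x_i)_{i\in I}$. Put
\[
u_i:=t_i-t_\emptyset,\qquad u_{il}:=t_{il}-t_i-t_l+t_\emptyset,\qquad\beta_I(T):=\sum_{(x_i)_{i\in I}\in\N^I}u_I .
\]
By \eqref{limit}, $u_i=\OO(q^{x_i})$ and $u_{il}=\OO(q^{\max(x_i,x_l)})$, so these sums converge. The next lemma extends the residue formulae of \cite{Connes,SDLSV,ILS} to $\XX$.

\begin{lemma}\label{level}
For $T\in\XX$,
\[
\sum_{d(x)=d}T(x,x)=\tau_3(T)\,d^2+\tau_2(T)\,d+\tau_1(T)+\OO(d^2q^{d/2}),
\]
where the constant in the remainder is bounded by a continuous seminorm of $T$. Moreover
\[
\tau_3=\sum_\epsilon t_\emptyset,\qquad\tau_2=\sum_\epsilon\sum_{i}\beta_i,\qquad
\tau_1=\sum_\epsilon\Big(-\tfrac14t_\emptyset+\tfrac\epsilon2(\beta_1-\beta_2+\beta_3-\beta_4)+\sum_{i}\beta_{i,i+1}\Big).
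\]
\end{lemma}

\begin{proof}
Given $x\in\Gamma$, let $I$ consist of the index of the smaller coordinate in each of the pairs $(x_1,x_3)$ and $(x_2,x_4)$. The two other coordinates are at least $d/2-1$. Hence
\[
T(x,x)=t_I+\OO(q^{d/2})=t_\emptyset+\sum_iu_i+\sum_iu_{i,i+1}+\OO(q^{d/2}).
\]
Summing over the two rectangles gives a polynomial in $d$ with the displayed coefficients. These are the residues $\tau_p$, since the Hurwitz zeta function has a single pole, at $1$, with residue $1$.
\end{proof}

\section{Spectral action with a sharp cut-off}

\subsection{Main result}

Fix a selfadjoint one-form $\Abb$, take $A$ as in Lemma \ref{approx}, and set
\[
\alpha:=\tfrac12\ncint A|\DD|^{-3},\qquad\la_0:=\tfrac12+2\alpha .
\]
Let $\Sigma\subset\R$ be the set of numbers whose class in $\R/\Z$ is a subsequential limit of the sequence of eigenvalues of $|\DD_\Abb|$, counted with multiplicity. It is closed, nonempty and $1$-periodic.

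\begin{theorem}\label{thmA}
(i) There are integer-valued functions $\eta,\gamma\in L^1(0,1)$, with $\eta$ nondecreasing, such that the quasi-polynomial
\[
Q(\la_0+k+\theta):=\tfrac23\,k(k+1)(k+2)+k\,\eta(\theta)+\gamma(\theta),\qquad k\in\Z,\ \ 0<\theta<1,
\]
satisfies \eqref{main}. For any other quasi-polynomial, the integral in \eqref{main} is infinite.

(ii) $\Sigma$ is countable and, after a change on a null set, $Q$ is locally constant on $\R\setminus\Sigma$. For some constant $C'$,
\[
\NN_\Abb(\Lambda)=Q(\Lambda)\qquad\text{whenever }\ \Lambda\ge2\ \text{ and }\ \dist(\Lambda,\Sigma)>C'\Lambda\,q^{\Lambda/2}.
\]

(iii) For every $q\in(0,1)$, there are a selfadjoint one-form and $c>0$ for which the integral in \eqref{main} is at least $c\,\Lambda\,q^{\Lambda/2}$ for all large $\Lambda$.
\end{theorem}

Part $(iii)$ is proved in Section \ref{optimal}. For $(i)$, we remove the bulk part of $A$ by a gauge transformation. The remaining potential conserves one coordinate along each edge. So we can cut each level into four corners and pass to the next level by inserting four strips. We first need a bound on the effect of such cuts.

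\subsection{A local bound on the spectral shift}

Let $\NN(\la;B)$ be the number of eigenvalues of $B$ in $(-\infty,\la]$. We fix a large $\kappa$, depending only on $q$, and set
\[
[T]_N:=\sum_{x,y}|T(x,y)|\,e^{-\kappa|d(x)-N|}.
\]

\begin{lemma}\label{krein}
Let $Y\subset L$ be finite and let $T,T'$ be selfadjoint on $\ell^2(Y)$ with $\|T\|_\kappa,\|T'\|_\kappa\le b$. Let $f:Y\to\R$ and $u,N\in\R$ satisfy $|f-u|\ge|d-N|$ on $Y$. Then
\[
\int_{u-1}^{u+1}|\NN(\la;f+T)-\NN(\la;f+T')|\dd\la\le2e^{2\kappa(1+b)}\,[T-T']_N .
\]
\end{lemma}

\begin{proof}
For $0\le s\le1$, put $T_s:=T+s(T'-T)$ and $B_s:=f+T_s$. Let $E$ be the spectral projection of $B_s$ on $[u-1,u+1]$, and $w:=e^{\kappa|d-N|}$. We have $\|wT_sw^{-1}\|\le b$ and
\[
(f-u)\,wE=wE\,(B_s-u)E-(wT_sw^{-1})\,wE,
\]
so $\|(f-u)wE\|\le(1+b)\|wE\|$. Separating the sites where $|d-N|\le2(1+b)$ from the others gives $\|wE\|\le e^{2\kappa(1+b)}+\frac12\|wE\|$. Therefore
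\[
\|Ev_x\|\le2e^{2\kappa(1+b)}e^{-\kappa|d(x)-N|}.
\]

By Rellich's theorem, $B_s$ has eigenvalues $\la_k(s)$ and orthonormal eigenvectors $\psi_k(s)$ which are analytic in $s$, and $\la_k'=\langle\psi_k,(T'-T)\psi_k\rangle$. The integral to be estimated is at most the total distance travelled by the eigenvalues inside $[u-1,u+1]$. For each $s$, the Cauchy--Schwarz inequality gives
\[
\sum_{|\la_k-u|\le1}|\la_k'|\le\sum_{x,y}|(T-T')(x,y)|\,\|Ev_x\|\,\|Ev_y\| .
\]
Use $\|Ev_y\|\le1$ and integrate over $s$.
\end{proof}

Let $T$ be selfadjoint and short-range on $L$, with $[T]_0<\infty$. For finite $Y$, consider
\[
\NN(\la;d+2\alpha+T|_Y)-\NN(\la;d+2\alpha),
\]
both terms being computed on $\ell^2(Y)$, or equivalently on any larger finite set. By Lemma \ref{krein}, this converges in $L^1_{\rm loc}(\R)$ as $Y$ exhausts $L$. The limit $\xi(\la;T)$ is integer-valued almost everywhere, and has the following properties.
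\begin{itemize}
\item[(a)] $\int_{N-1}^{N+1}|\xi(\la;T)-\xi(\la;T')|\dd\la\le C[T-T']_N$, where $C$ depends only on $\kappa$, $\alpha$ and a bound for $\|T\|_\kappa$ and $\|T'\|_\kappa$.
\item[(b)] $\xi$ is additive for operators supported on disjoint subsets of $L$.
\item[(c)] If $S_h$ raises the level by $k$, then $\xi(\la+k;S_hTS_h^{-1})=\xi(\la;T)$.
\item[(d)] If $T$ is supported on $\Gamma$, then $\xi(\la;T)=\NN(\la;d+2\alpha+T)-\NN(\la;d+2\alpha)$ almost everywhere, the operators acting on $\HH$.
\end{itemize}
The first three are inherited from finite sets. For (d), $T|_Y\to T$ strongly and $d$ has compact resolvent on $\HH$. So the resolvents converge in norm and the eigenvalues converge.

\begin{lemma}\label{sign}
As $N\to\infty$, $\displaystyle\int_{N-1}^{N+1}|\NN_\Abb(\la)-\NN(\la;H)|\dd\la=\OO(N^3q^N)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{krein} with $f=\DD$ and $u=\pm N$ to the compressions of $\DD_\Abb-\DD$ and $F\wt A$ to $Y=\Gamma\cap\{d\le R\}$. Their difference is $\OO(d\,q^d)$, so its seminorm $[\,\cdot\,]_N$ is $\OO(N^3q^N)$, uniformly in $R$. For almost every $\la>0$, the number of eigenvalues of a matrix in $[-\la,\la]$ is $\NN(\la)-\NN(-\la)$. Let $R\to\infty$ as in (d) and use Fatou's lemma. This compares $\NN_\Abb(\la)$ with $\NN(\la;|H|)$, which equals $\NN(\la;H)$ for $\la>\|\wt A\|$.
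\end{proof}

\subsection{Gauge fixing}

\begin{lemma}\label{gauge}
$H$ is unitarily equivalent to $d+2\alpha+V$, where $V=V^*\in\XX$ satisfies

(i) $V=\OO(q^{m_\emptyset})$, and $V_i=\OO(q^{x_i})$ for $1\le i\le4$;

(ii) $V_i$ commutes with $x_{i'}$ for $1\le i\le4$.
\end{lemma}

\begin{proof}
Write $A_\emptyset=\sum_k\alpha_kS_{12}^k$. The sum is finite, $\alpha_{-k}=\overline{\alpha_k}$, and $\alpha_0=\alpha$ by Lemma \ref{level}. Put
\[
\phi:=\sum_{k\ge1}\tfrac1k\big(\alpha_k\,a_+^k-\overline{\alpha_k}\,(a_+^*)^k\big),\qquad\psi:=\phi+J\phi J^{-1}.
\]
Then $\psi^*=-\psi$ and $(A-\delta(\phi))_\emptyset=\alpha$. We have $e^\psi He^{-\psi}=d+2\alpha+V$ with
\[
V:=e^\psi\wt Ae^{-\psi}-\int_0^1e^{s\psi}\delta(\psi)e^{-s\psi}\dd s-2\alpha\ \in\XX .
\]
Bulk models commute with each other, so $V_\emptyset=(\wt A-\delta(\psi))_\emptyset-2\alpha=0$. Together with \eqref{limit}, this gives $(i)$.

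Let $i=1$ or $2$. By Lemma \ref{algebra}, the models at $i$ of $JAJ^{-1}$ and $J\phi J^{-1}$ are polynomials in $S_{34}^{\pm1}$, so they commute with all models at $i$. Also $(J(A-\delta(\phi))J^{-1})_i=\alpha$. Hence
\[
V_i=\Big(e^\phi Ae^{-\phi}-\int_0^1e^{s\phi}\delta(\phi)e^{-s\phi}\dd s-\alpha\Big)_i .
\]
This is the model of an element of $\overline X$, so it commutes with $x_{i'}$. The cases $i=3,4$ follow from $JVJ^{-1}=V$.
\end{proof}

\subsection{From one level to the next}

\begin{prop}\label{step}
There is a $1$-periodic integer-valued function $\eta^\circ\in L^1_{\rm loc}(\R)$ such that, for integers $N\to\infty$,
\[
\int_{N-1}^{N+1}|\xi(\la+1;V)-\xi(\la;V)-\eta^\circ(\la)|\dd\la=\OO(Nq^{N/2}).
\]
\end{prop}

\begin{proof}
Put $M:=\lfloor N/2\rfloor$. For a pair of sites $(x,y)$, let $\Delta:=1+|d(x)-N|+|x-y|$, with $y=x$ if only one site is involved. We write $u\gtrsim v$ for $u\ge v-c\Delta$ with an absolute constant $c$, and $u\approx v$ if $u\gtrsim v$ and $v\gtrsim u$. For instance $x_i+x_{i+2}\approx N$. The constant $\kappa$ is taken large compared with $c\,|\log q|$.

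Call $T$ \emph{negligible} if $[T]_N=\OO(Nq^{N/2})$. Every operator to which $\xi$ is applied below is obtained from $V$ or one of its models by erasing entries. So, by (a), a negligible change alters $\xi$ by $\OO(Nq^{N/2})$ in $L^1(N-1,N+2)$. We write $\simeq$ for equality up to such an error. All the bounds on entries hold with an extra factor $e^{-2\kappa|x-y|}$, which we omit and which allows us to exchange $x$ and $y$. We shall use the following criterion.
\begin{itemize}
\item[(C)] A matrix on $\Gamma$ is negligible if each nonzero entry is bounded by $Cq^{N/2-c\Delta}$ and has $x_l\approx N/2$ for some $l$.
\end{itemize}
Indeed, there are $\OO(N\Delta^7)$ such pairs for each value of $\Delta$, and they carry the weight $e^{-\kappa(\Delta-1)}$.

\medskip
\noindent\emph{Step 1: two coverings.} Define the following subsets of $\Gamma$:
\begin{align*}
R_{12}&:=\{x_3,x_4>M\},& R'_{12}&:=\{x_3,x_4>M+1\},& R_{14}=R'_{14}&:=\{x_1,x_4\le M\},\\
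R_{34}&:=\{x_1,x_2>M\},& R'_{34}&:=\{x_1,x_2>M+1\},& R_{23}=R'_{23}&:=\{x_2,x_3\le M\},
\end{align*}
and the four strips $B_i:=\{x_i\le M,\ x_{i'}=M+1\}$. The first family consists of the four $R_I$. The second consists of the four $R'_I$ and the four $B_i$.

Let $Z$ be the set of sites for which no index $i$ satisfies both $x_i\le M$ and $x_{i+2}\ge M+2$. A site outside $Z$ lies in exactly one member of each family. The permutations $(12)(34)$ and $(13)(24)$ preserve both families, so it is enough to check this when $x_1\le M$ and $x_3\ge M+2$. In the first family, the site is then in $R_{14}$ or $R_{12}$ according as $x_4\le M$ or $x_4>M$. In the second, it is in $R'_{14}$, $B_1$ or $R'_{12}$ according as $x_4\le M$, $x_4=M+1$ or $x_4>M+1$.

On $Z$, two opposite coordinates are both $\le M+1$ or both $\ge M+1$. So all four are $\approx N/2$. By Lemma \ref{gauge} $(i)$ and (C), the rows and columns of $V$ indexed by $Z$ are negligible.

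\medskip
\noindent\emph{Step 2: decoupling.} Let $Y$ be a member of either family. We claim that the entries $V(x,y)$ with $x\in Y$ and $y\notin Y$ form a negligible matrix.

Let first $Y=R_I$ or $R'_I$. This set is defined by comparing $x_{i'}$ with $M$ or $M+1$ for the two indices $i\in I$, and $m_I\gtrsim N/2$ on it. Choose $i\in I$ such that $y$ violates the condition on the coordinate $i'$. Then $x_{i'}\ne y_{i'}$ and $x_{i'}\approx N/2\approx x_{i'+2}$. Since $i+2\notin I$, also $x_{i+2}\gtrsim N/2$. Thus $m_i(x)\gtrsim N/2$. Now $V_i(x,y)=0$ by Lemma \ref{gauge} $(ii)$, so $|V(x,y)|\le Cq^{m_i(x)}$ and (C) applies.

If $Y=B_i$, then again $x_{i'}\approx N/2$ and $m_i(x)\gtrsim N/2$. If $y_{i'}\ne x_{i'}$, we conclude as before. Otherwise $y_i>M$, so $m_\emptyset(x)\gtrsim N/2$, and we use Lemma \ref{gauge} $(i)$. This proves the claim.

For each family, the sets $Y\setminus Z$ partition $\Gamma\setminus Z$. Apply (b) to them and then restore the rows and columns in $Z$. We get
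\begin{equation}\label{split}
\xi(\cdot\,;V)\simeq\sum_I\xi(\cdot\,;V|_{R_I}),\qquad
\xi(\cdot\,;V)\simeq\sum_I\xi(\cdot\,;V|_{R'_I})+\sum_i\xi(\cdot\,;V|_{B_i}).
\end{equation}

\medskip
\noindent\emph{Step 3: the corners.} On $R_I$ and $R'_I$, we have $V-V_I=\OO(q^{m_I})$ and $m_I\gtrsim N/2$. The level $d$ contains $\OO(d)$ sites with a given value of $m_I$. Summing a geometric series, we see that $V$ can be replaced by $V_I$ on these sets, with a negligible error.

Let $h:=\sum_{l\notin I}e_l\in G_I$, which raises the level by one. Then $R_I+h\subset R'_I$. The complement is empty for $I=\{1,2\}$ and $\{3,4\}$. For the two other corners it lies in $\{d\le M+2\}$, where the weight $e^{-\kappa|d-N|}$ makes it negligible. As $V_I$ commutes with $S_h$, property (c) gives, for $\la\in(N-1,N+1)$,
\begin{equation}\label{corner}
\xi(\la+1;V|_{R'_I})\simeq\xi(\la+1;V_I|_{R_I+h})=\xi(\la;V_I|_{R_I})\simeq\xi(\la;V|_{R_I}).
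\end{equation}

\medskip
\noindent\emph{Step 4: the strips.} Let $\wt B_i:=\{x\in\Gamma_i:x_{i'}=M+1\}$. Its sites are parametrized by $(\epsilon,d,x_i)$ and $V_i=\OO(q^{x_i})$, so $\xi_i:=\xi(\cdot\,;V_i|_{\wt B_i})$ is defined. The translation by $e_{i+2}+e_{i'+2}\in G_i$ preserves $\wt B_i$ and raises the level by one, so $\xi_i$ is $1$-periodic. The translation by $e_{i'}-e_{i'+2}\in G_i$ preserves the level and changes $M$ into $M+1$, so $\xi_i$ does not depend on $N$.

By (C), $(V-V_i)|_{B_i}$ is negligible. At a site of $\wt B_i\setminus B_i$, one of three cases occurs: $x_i>M$, or $x_{i+2}<0$, or $x_{i'+2}<0$. In each case $x_i\gtrsim N/2$; in the last one this holds because $d\le M+2$, so that $\Delta\ge N/2-1$. Hence $[V_i|_{\wt B_i}-V_i|_{B_i}]_N=\OO(q^{N/2})$, and $\xi(\cdot\,;V|_{B_i})\simeq\xi_i$.

Now use the first relation of \eqref{split} at $\la$, the second at $\la+1$, and \eqref{corner}. The result follows with $\eta^\circ:=\sum_i\xi_i$.
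\end{proof}

\subsection{Proof of Theorem \ref{thmA} $(i)$ and $(ii)$}

$(i)$ Put $\eta(\theta):=\eta^\circ(\la_0+\theta)$ and $f_k(\theta):=\xi(\la_0+k+\theta;V)-k\,\eta(\theta)$. By Proposition \ref{step}, $\|f_{k+1}-f_k\|_{L^1(0,1)}=\OO(kq^{k/2})$. So $f_k$ converges, at the same rate, to an integer-valued function $\gamma$. For $k\ge0$,
\[
\NN(\la_0+k+\theta;d+2\alpha)=\sum_{n=1}^k2n(n+1)=\tfrac23k(k+1)(k+2).
\]
By (d) and Lemma \ref{gauge}, \eqref{main} holds with $\NN(\cdot\,;H)$ in place of $\NN_\Abb$. Lemma \ref{sign} then gives \eqref{main} itself.

The functions
\[
n_k(\theta):=\NN_\Abb(\la_0+k+\theta)-\tfrac23k(k+1)(k+2)
\]
are nondecreasing and $n_k/k\to\eta$ in $L^1(0,1)$. So $\eta$ can be taken nondecreasing. If a quasi-polynomial $R$ is integrable at infinity, then $k\mapsto R(k+\cdot)$ is a polynomial with values in $L^1(0,1)$ which tends to $0$. Hence $R=0$, which proves uniqueness.

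\medskip
$(ii)$ Suppose that $Q$ is almost everywhere equal to an integer on an interval $(\sigma,\sigma')$ of length at most $1$, and that $\NN_\Abb(\Lambda)$ differs from this integer at some $\Lambda\ge2$ in the interval. As $\NN_\Abb$ is monotone, $|\NN_\Abb-Q|\ge1$ almost everywhere on $(\sigma,\Lambda)$ or on $(\Lambda,\sigma')$. So \eqref{main} implies
\begin{equation}\label{mono}
\min(\Lambda-\sigma,\sigma'-\Lambda)\le C'\Lambda\,q^{\Lambda/2}.
\end{equation}

Being monotone and integer-valued, $\eta$ has a discrete set of jumps in $(0,1)$. On an open interval where $\eta$ is constant, $\gamma$ is the $L^1$-limit of the nondecreasing functions $n_k-k\eta$, so its jumps are discrete in that interval. Thus $\eta$ and $\gamma$ are locally constant outside a countable closed subset of $[0,1]$. If both are constant near $\theta$, then \eqref{mono} shows that a fixed neighbourhood of $\theta$, translated by $\la_0+k$, contains no eigenvalue for large $k$. So $\la_0+\theta\notin\Sigma$, and $\Sigma$ is countable.

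Conversely, let $K$ be a compact interval disjoint from $\Sigma$. For large $k$, $\NN_\Abb(k+\cdot)$ is constant on $K$. The polynomial $k\mapsto Q(k+\cdot)$, with values in $L^1(K)$ modulo constants, therefore tends to $0$, so it vanishes identically. Hence $Q$ is almost everywhere constant on each component of $\R\setminus\Sigma$. Applying \eqref{mono} to these components ends the proof.\qed

\section{Wilson loop, reality operator and other cut-offs}

\subsection{The coefficients of the action}

For $B=B^*\in\XX$, let $U_B(t)$ be the solution of
\[
U_B'(t)=-\sigma_t(B)\,U_B(t),\qquad U_B(0)=1 .
\]
By Lemma \ref{algebra}, its Dyson series converges in $\XX$ and is entire in $t$. It lies in $\overline X$ if $B\in X$. For $\Re t\ge0$ we have $e^{-t(d+B)}=e^{-td}\,U_B(t)$. The unitary
\[
W:=U_A(2\pi\ii)=-e^{-2\pi\ii(d+A)}
\]
is the time-ordered exponential of $-\ii A$ over one period of the geodesic flow $\sigma_{\ii s}$, so we call it the \emph{Wilson loop} of $A$. In the bulk all terms commute, and $W_\emptyset=e^{-2\pi\ii\alpha}$. For $r\in\Z$, put
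\[
K_r:=e^{2\pi\ii r\alpha}\,W^r-1\in\overline X .
\]
Then $(K_r)_\emptyset=0$ and $K_0=0$. Write $Q(\la)=\sum_{p=0}^3g_p(\la)\la^p$ with $1$-periodic $g_p$. The next theorem determines $Q$, hence $\eta$ and $\gamma$.

\begin{theorem}\label{thmB}
In the sense of distributions,
\[
Q'(\la)=\sum_{r\in\Z}\big(2\la^2+c_2(r)\,\la+c_1(r)\big)\,e^{2\pi\ii r(\la-\la_0)},
\]
where
\begin{align*}
c_2(r)&=-8\alpha+2\ncint K_r|\DD|^{-2},\\
c_1(r)&=-\tfrac12+4\alpha^2+2\ncint A^2|\DD|^{-3}-2\ncint A|\DD|^{-2}+2\ncint K_r|\DD|^{-1}\\
&\quad-2\ncint(A+\alpha)K_r|\DD|^{-2}+\tfrac14\Big(\ncint K_r|\DD|^{-2}\Big)^2-\Big(\ncint FK_r|\DD|^{-1}\Big)^2 .
\end{align*}
The mean value of $g_0$ is
\[
c_0=-2\ncint A|\DD|^{-1}+\ncint A^2|\DD|^{-2}-\tfrac23\ncint A^3|\DD|^{-3}+2\alpha\Big(\ncint A|\DD|^{-2}-\ncint A^2|\DD|^{-3}\Big).
\]
\end{theorem}

The numbers $2$, $c_2(0)$, $c_1(0)$, $c_0$ are exactly the four coefficients of \cite[Theorem 4.3]{ILS}.

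\subsection{Removing the reality operator}

For $T\in\overline X$, put $\wh T:=JT^*J^{-1}$. The diagonal of $\wh T$ is that of $T$ composed with the exchange $1\leftrightarrow3$, $2\leftrightarrow4$. So $\tau_p(\wh T)=\tau_p(T)$. For $\delta$-one-forms, part $(i)$ below is contained in \cite[Theorem 4.11]{ILS}.

\begin{lemma}\label{noJ}
(i) Let $T,T'\in\overline X$ have bulk diagonals $t,t'$. Then
\[
\tau_3(T\wh{T'})=2tt',\qquad\tau_2(T\wh{T'})=t'\,\tau_2(T)+t\,\tau_2(T').
\]

(ii) For $K=K_r$, $\ \tau_1(K\wh K)=\frac14\tau_2(K)^2-\tau_1(FK)^2$.
\end{lemma}

\begin{proof}
$(i)$ In the bulk and at each edge, one of the two models is a series in a translation which moves a coordinate preserved by the other. So the diagonal of their product is the product of their diagonals, and Lemma \ref{level} applies.

$(ii)$ Since $K_\emptyset=0$, Lemma \ref{algebra} shows that the only nonzero models of $K\wh K$ are at the corners $\{1,4\}$ and $\{2,3\}$. On a fixed sheet,
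\[
K_{14}=\sum_nK^{(n)}S_{23}^n,\qquad\wh K_{14}=\sum_n\wh K^{(n)}S_{23}^n,\qquad A_{14}=\sum_nA^{(n)}S_{23}^n .
\]
Here we use the coordinates $(x_1,x_4,d)$. The matrices $K^{(n)}$ and $A^{(n)}$ act on $x_1$, and $\wh K^{(n)}$ acts on $x_4$. Moreover $K^{(n)}$ and $\wh K^{(n)}$ are trace-class, with rapidly decreasing trace norms.

Since $K$ commutes with $d+A$, we have $\delta(K)=-[A,K]$. Therefore
\[
n\Tr K^{(n)}=-\sum_l\Tr\,[A^{(l)},K^{(n-l)}]=0,
\]
and so
\[
\beta_{14}(K\wh K)=\sum_n\Tr K^{(n)}\,\Tr\wh K^{(-n)}=\beta_1(K)\,\beta_4(\wh K)=\beta_1(K)\,\beta_2(K).
\]
The corner $\{2,3\}$ gives the same value. With the two sheets, $\tau_1(K\wh K)=4\beta_1(K)\beta_2(K)$. Finally, by Lemma \ref{level}, $\tau_2(K)=2(\beta_1+\beta_2)(K)$ and $\tau_1(FK)=(\beta_1-\beta_2)(K)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB} and corollaries}

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $t_r:=2\pi\ii r$ and $\Omega:=\{\Re t>\frac12\log q\}$. We compute $\Tr e^{-tH}$ in two ways.

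First, consider the Laplace transform
\[
\mathcal LQ(t):=\int_0^\infty e^{-t\la}Q(\la)\dd\la=\sum_p(-\partial_t)^p\,\frac{\int_0^1e^{-t\la}g_p(\la)\dd\la}{1-e^{-t}} .
\]
It is meromorphic, with poles only at the $t_r$. Its polar part at $t_r$ is $\sum_pp!\,\hat g_p(r)(t-t_r)^{-p-1}$, where the $\hat g_p(r)$ are the Fourier coefficients of $g_p$. Hence $Q(\la)=\sum_r\Res_{t_r}e^{t\la}\mathcal LQ(t)$ as a distribution. By \eqref{main} and its version for $H$,
\begin{equation}\label{laplace}
\Tr e^{-tH}\ \text{ and }\ \Tr e^{-t|\DD_\Abb|}\ \text{ both have the form }\ t\,\mathcal LQ(t)+t\cdot(\text{holomorphic on }\Omega).
\end{equation}
So $Q'(\la)=\sum_r\Res_{t_r}e^{t\la}\Tr e^{-tH}$, and the mean of $g_0$ is the constant term of the Laurent series of $\Tr e^{-tH}$ at $0$.

Second, let $U:=U_{\wt A}$. Summing Lemma \ref{level} over $d\in\frac12+\N$ gives
\begin{equation}\label{heat}
\Tr e^{-tH}=\sum_{p=1}^3\tau_p\big(U(t)\big)\,(-\partial_t)^{p-1}\frac1{2\sinh(t/2)}+R(t),
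\end{equation}
with $R$ holomorphic on $\Omega$. We have $R(0)=0$, because $U(0)=1$ and each level, including the empty level $\frac12$, has exactly $2d^2-\frac12$ sites.

Put $\wt W:=U(2\pi\ii)$. Then $U(t_r+u)=U(u)\wt W^r$, and
\[
U(u)=1-u\wt A+\tfrac{u^2}2\big(\wt A^2-\delta(\wt A)\big)+\OO(u^3).
\]
The polar part of $1/(2\sinh(t/2))$ at $t_r$ is $(-1)^r/(t-t_r)$. Also $\tau_3(\delta(\wt A)\wt W^r)=0$, since $\wt W_\emptyset=e^{-4\pi\ii\alpha}$ is scalar. Thus $\Res_{t_r}e^{t\la}\Tr e^{-tH}$ equals $(-1)^re^{2\pi\ii r\la}$ times
\begin{equation}\label{residue}
\la^2\tau_3(\wt W^r)+\la\big(\tau_2(\wt W^r)-2\tau_3(\wt A\wt W^r)\big)+\tau_1(\wt W^r)-\tau_2(\wt A\wt W^r)+\tau_3(\wt A^2\wt W^r).
\end{equation}

By Lemma \ref{algebra} $(iii)$, the operators $U(t)$ and $U_A(t)\,JU_A(\bar t)J^{-1}$ have the same models, as these solve the same differential equation. The $\tau_p$ depend only on the models. So, with $K=K_r$, we may replace $\wt W^r$ by $e^{-4\pi\ii r\alpha}(1+K)(1+\wh K)$. Note that $\tau_2(KA)=\tau_2(AK)$, because $[A,K]=-\delta(K)$ has zero diagonal. Leaving out the factor $e^{-4\pi\ii r\alpha}$, Lemma \ref{noJ} gives
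\begin{align*}
\tau_3(\wt W^r)&=2,& \tau_2(\wt W^r)&=2\tau_2(K),\\
\tau_3(\wt A\wt W^r)&=4\alpha,& \tau_2(\wt A\wt W^r)&=2\tau_2(A)+2\tau_2\big((A+\alpha)K\big),\\
\tau_3(\wt A^2\wt W^r)&=2\tau_3(A^2)+4\alpha^2,& \tau_1(\wt W^r)&=-\tfrac12+2\tau_1(K)+\tau_1(K\wh K).
\end{align*}
Inserting these in \eqref{residue} yields the formula for $Q'$.

It remains to find the constant term of \eqref{heat} at $0$. The function $1/\sinh$ is odd and $\tau_2(1)=0$, so this term is
\[
\tau_1\big(U'(0)\big)+\tfrac12\tau_2\big(U''(0)\big)+\tfrac13\tau_3\big(U'''(0)\big).
\]
Now $U'''(0)=-\wt A^3+2\delta(\wt A)\wt A+\wt A\,\delta(\wt A)-\delta^2(\wt A)$. The range of $\delta$ has zero diagonal and bulk models commute. So the constant term equals
\[
-\tau_1(\wt A)+\tfrac12\tau_2(\wt A^2)-\tfrac13\tau_3(\wt A^3).
\]
By Lemma \ref{noJ}, $\tau_2(\wt A^2)=2\tau_2(A^2)+4\alpha\tau_2(A)$ and $\tau_3(\wt A^3)=2\tau_3(A^3)+6\alpha\tau_3(A^2)$. With $\tau_1(\wt A)=2\tau_1(A)$, we obtain $c_0$.
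\end{proof}

Let $\zeta(s):=\sum|\la|^{-s}$, summed over the nonzero eigenvalues of $\DD_\Abb$, and put $c_3(0):=2$.

\begin{corollary}\label{smooth}
(i) $\zeta$ is meromorphic on $\mathbb C$. Its only possible poles are simple, at $p=1,2,3$, with residues $c_p(0)$. Moreover $\zeta(0)+\dim\Ker\DD_\Abb=c_0$.

(ii) If $\Phi$ is Lipschitz, tends to $0$ at infinity and $\Phi'(t)=\OO(t^{-5})$, then
\[
\Sact(\DD_\Abb,\Phi,\Lambda)=-\int_0^\infty Q(\Lambda t)\,\Phi'(t)\dd t+\OO(\Lambda^{-1}).
\]
If $\Phi$ is also constant on $[0,b]$ with $b>0$, the remainder is $\OO(q^{b\Lambda/2})$.

(iii) If the restriction of $\Phi$ to $[0,\infty)$ is smooth and rapidly decreasing with all its derivatives, then, to all orders,
\begin{equation}\label{allorders}
\Sact(\DD_\Abb,\Phi,\Lambda)\sim\sum_{p=1}^3c_p(0)\,\Phi_p\,\Lambda^p+c_0\,\Phi(0)+\sum_{k\ge1}\frac{\Phi^{(k)}(0^+)}{k!}\,\zeta(-k)\,\Lambda^{-k}.
\end{equation}

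(iv) Let $\Phi(u)=\int g(t)e^{\ii ut}\dd t$, with $g$ even, smooth and supported in $[-b,b]$. Then the series in \eqref{allorders} converges, and \eqref{allorders} is an equality, for all $\Lambda>b/\min(2\pi,\frac12|\log q|)$.
\end{corollary}

\begin{proof}
$(i)$ By \eqref{laplace} and Theorem \ref{thmB}, the function $\Theta(t):=\Tr e^{-t|\DD_\Abb|}$ has a Laurent series
\begin{equation}\label{laurent}
\Theta(t)=\sum_{p=1}^3(p-1)!\,c_p(0)\,t^{-p}+c_0+\sum_{k\ge1}\theta_kt^k,
\end{equation}
convergent for $0<|t|<\min(2\pi,\frac12|\log q|)$. The Mellin transform of $\Theta-\dim\Ker\DD_\Abb$ is the product of $\zeta$ and Euler's gamma function. This gives $(i)$, and also $\theta_k=(-1)^k\zeta(-k)/k!$.

$(ii)$ Use $\Sact=-\Lambda^{-1}\int_0^\infty\NN_\Abb(\la)\,\Phi'(\la/\Lambda)\dd\la$ and \eqref{main}.

$(iii)$ In the same integral, write $\NN_\Abb=\sum_p\hat g_p(0)\la^p+f_0$. The polynomial gives the first four terms of \eqref{allorders}. The function $f_0$ is the sum of a quasi-polynomial of degree at most $2$ with mean-zero coefficients and a function whose tail integrals decay exponentially. Every function of this kind has a primitive of the same kind. Let $f_k$ be the successive such primitives. After $n$ integrations by parts, the contribution of $f_0$ is
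\[
\sum_{k=1}^n(-1)^{k+1}f_k(0)\,\Phi^{(k)}(0^+)\,\Lambda^{-k}+\OO(\Lambda^{2-n}).
\]
The numbers $f_k(0)$ do not depend on $\Phi$. They are identified by taking $\Phi(t)=e^{-|t|}$ and comparing with \eqref{laurent}.

$(iv)$ For $\varepsilon>0$,
\[
\Tr\big(\Phi(\DD_\Abb/\Lambda)\,e^{-\varepsilon|\DD_\Abb|/\Lambda}\big)=\int g(t)\,\Theta\big((\varepsilon-\ii t)/\Lambda\big)\dd t .
\]
Insert \eqref{laurent}, whose regular part converges uniformly, and let $\varepsilon\to0$. The polar terms are evaluated by $(p-1)!\int g(t)(\varepsilon-\ii t)^{-p}\dd t=\int_0^\infty\Phi(u)e^{-\varepsilon u}u^{p-1}\dd u$.
\end{proof}

\section{Examples of spectral action}

\subsection{Optimality of the remainder}\label{optimal}

We prove Theorem \ref{thmA} $(iii)$. Omitting $\pi$, let
\[
\Abb:=\tfrac15(\mathbb Y+\mathbb Y^*),\qquad\mathbb Y:=a[\DD,b]-\tfrac12[\DD,ab].
\]
We can take $A=\frac15(Y+Y^*)$ with $Y:=a_-b_+-a_+b_-$. By \eqref{gen},
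\[
Yv_x=\chi_{x_2}\,q^{x_1}q_{x_1+1}\,v_{x+e_1-e_3},\qquad\chi_l:=1-(1-q^2)q^{2l}\in[q^2,1),
\]
where $v_x=0$ for $x\notin\Gamma$. In particular $\alpha=0$.

Let $\mathcal J$ be the Jacobi matrix on $\ell^2(\N)$ with zero diagonal and off-diagonal entries $q^mq_{m+1}$, $m\ge0$. It is the Jacobi matrix of the discrete $q$-Hermite I polynomials in base $q^2$, whose recurrence is
\[
u\,h_n(u)=h_{n+1}(u)+q^{2n-2}(1-q^{2n})\,h_{n-1}(u).
\]
Their orthogonality measure is carried by the points $\pm q^{2p}$, $p\ge0$ \cite[Section 14.28]{KLS}. So these points are the eigenvalues of $\mathcal J$, and they are simple.

The operator $\wt A$ preserves $d$, $\epsilon$ and $x_2$. The level $d=k+\frac12$ thus splits into $2k+1$ lines, with $2k(k+1)$ sites in total. On each line, $\wt A$ is the sum of the compressions of $\frac15\chi_{x_2}\mathcal J$, acting on $x_1$, and of $-\frac15\chi_{x_4}\mathcal J$, acting on $x_3$. So $\|\wt A\|\le\frac25$ and, for $0<\theta<\frac12$,
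\[
\NN(k+\tfrac12+\theta;H)=\tfrac23k(k+1)(k+2)-\nu_k(\theta),
\]
where $\nu_k(\theta)$ counts the eigenvalues of $\wt A$ on this level which exceed $\theta$. A tridiagonal matrix with zero diagonal has a symmetric spectrum. Therefore
\begin{equation}\label{half}
\nu_k(\theta)\le k(k+1).
\end{equation}

Truncate the two terms to $x_1\le d/2-2$ and $x_3\le d/2-2$ respectively. This makes their supports disjoint and costs $\OO(q^{k/2})$ in norm. Hence, up to a uniform error $\OO(q^{k/2})$, the eigenvalues on a line are $\pm\frac15\chi_{x_2}q^{2p}$ and $\pm\frac15\chi_{x_4}q^{2p}$, the lists being completed by zeros.

Fix $\theta$ in the interval $I_p:=(\frac15q^{2p+2},\frac15q^{2p+1})$, different from the countably many numbers $\frac15\chi_lq^{2p'}$. The operator $\frac15\chi_l\mathcal J$ has $p+1$ eigenvalues above $\theta$, except for $e(\theta)$ values of $l$, for which it has $p$. Here $e(\theta)\le e_0:=\#\{l:\chi_l<q\}<\infty$. So, for all large $k$,
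\[
\nu_k(\theta)=2(2k+1)(p+1)-4e(\theta).
\]
This identifies the quasi-polynomial: almost everywhere on $I_p$,
\[
\eta(\theta)=-4(p+1),\qquad\gamma(\theta)=-2(p+1)+4e(\theta).
\]

Now let $p$ depend on $k$, namely $p:=\lceil k/4\rceil$. By \eqref{half}, for large $k$ and almost every $\theta\in I_p$,
\[
\NN(k+\tfrac12+\theta;H)-Q(k+\tfrac12+\theta)\ge2(2k+1)(p+1)-4e_0-k(k+1)\ge3k .
\]
The length of $I_p$ is at least a constant times $q^{k/2}$. By Lemma \ref{sign}, replacing $\NN(\cdot\,;H)$ by $\NN_\Abb$ costs only $\OO(k^3q^k)$. Thus $\int_k^{k+1}|\NN_\Abb-Q|\ge c\,kq^{k/2}$ for all large $k$.\qed

\medskip
In particular, the equality $\NN_\Abb(\Lambda)=Q(\Lambda)$ cannot in general be extended to all large $\Lambda$.

\subsection{Negative powers of $\Lambda$}

In \cite[formula (4)]{ILS}, the expansion \eqref{old} is also written without a remainder. By Corollary \ref{smooth}, this is correct up to $\OO(\Lambda^{-\infty})$ when $\Phi$ is a Schwartz function whose derivatives all vanish at $0$. We show that some such condition is needed.

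By \cite[Proposition 5.2]{ILS}, the one-form
\[
\omega:=a^*[\DD,a]+q^2\big(b[\DD,b^*]+a[\DD,a^*]+b^*[\DD,b]\big)
\]
equals $Ff(|\DD|)$, where $[n]:=(q^n-q^{-n})/(q-q^{-1})$ and
\[
f(d):=q\,\frac{[2d]-2d}{[d+\frac12][d-\frac12]}=1-q^2+\OO(d\,q^{2d}).
\]
Note that $f(d)>0$ for $d\ge\frac32$. For $\Abb=s\,\omega$ with $s>0$, we get $|\DD_\Abb|=d+2sf(d)$. Put $z:=2s(1-q^2)$. For $k\ge1$,
\[
\zeta(-k)=\sum_{d\ge3/2}(2d^2-\tfrac12)\big((d+2sf(d))^k-(d+z)^k\big)+\zeta_z(-k),
\]
where $\zeta_z$ is the continuation of $u\mapsto\sum_d(2d^2-\frac12)(d+z)^{-u}$. The first sum is a polynomial in $s$ of degree at most $k$.

The value at $-n$ of the Hurwitz zeta function with parameter $y$ is $-B_{n+1}(y)/(n+1)$, where $B_{n+1}$ is the Bernoulli polynomial. Writing $d=(d+z)-z$, we find that $\zeta_z(-k)$ is a polynomial in $z$ with leading term
\[
\Big(-\frac2{k+3}+\frac4{k+2}-\frac2{k+1}\Big)z^{k+3}=-\frac{4\,z^{k+3}}{(k+1)(k+2)(k+3)} .
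\]
So for all but countably many $s>0$, none of the $\zeta(-k)$ vanishes. With a Gaussian cut-off, every even negative power of $\Lambda$ then occurs in \eqref{allorders}.

\section{Conclusion}

On $SU_q(2)$, the spectral action with a sharp cut-off is a cubic quasi-polynomial for every selfadjoint one-form, with an exponentially small remainder whose rate is optimal. The four coefficients of \cite{ILS} form its mean, and the other Fourier modes are noncommutative integrals of the powers of one Wilson loop. On the commutative sphere $\mathbb S^3$ the fluctuation $\Abb+J\Abb J^{-1}$ vanishes, so the functions $\eta$ and $\gamma$ are an effect of the deformation.

We have worked with scalar one-forms over the polynomial algebra, at fixed $q$. Matrix-valued potentials, one-forms over $C^\infty(SU_q(2))$ and uniformity as $q\to1$ are not treated here. It would also be interesting to know whether quasi-polynomiality persists on the higher odd-dimensional quantum spheres.

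\end{document}
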